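\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{Periodic Reeb flows are never contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
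A periodic Reeb flow on a closed contact manifold always has infinite order in the fundamental group of the contactomorphism group. This yields $2$--spheres of contact structures of infinite order, some of which are torsion as spheres of almost contact structures. The proof rests on a trace identity for Hamiltonian fibrations over the $2$--sphere.
\end{abstract}
\maketitle

\noindent Let $\alpha$ be a contact form on a closed connected manifold $M$, and $\xi=\ker\alpha$. Its Reeb flow $\rho_t$ is \emph{periodic} if $\rho_{t_0}=\id$ for some $t_0>0$. By Wadsley's theorem \cite{Wa} this holds as soon as all the orbits are closed. The flow is then a loop in the contactomorphism group $\Cont(M,\xi)$, the \emph{Reeb loop}. The corresponding circle action need not be free.

\begin{theorem}\label{thm:main}
The Reeb loop of any periodic Reeb flow on a closed contact manifold $(M,\xi)$ has infinite order in $\pi_1(\Cont(M,\xi))$.
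\end{theorem}

\noindent Giroux asked whether the Reeb loop of the standard sphere $\S^{2n+1}$ is contractible. Casals and Presas \cite{CP} showed that it has infinite order for $n\neq3$. Casals and Sp\'a\v{c}il \cite{CS} covered every $n$, and also proved that a free Reeb circle action has infinite order in the fundamental group of the group of \emph{strict} contactomorphisms. Allout and Sa\u{g}lam \cite{AS} obtained the conclusion of Theorem \ref{thm:main} for prequantization bundles over a base $(B,\omega)$ such that either $[\omega]$ vanishes on $\pi_2(B)$, or $B$ is monotone on $\pi_2(B)$ with non--zero constant. They report a similar result of Albers, Shelukhin and Zapolsky. The conclusion is also known for orderable manifolds, which have no contractible positive loops \cite{EP}. Positivity alone cannot give Theorem \ref{thm:main}, since the standard spheres of dimension at least $3$ do have such loops \cite{EKP}.\\

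\noindent Write $\SC(M,\xi)$ for the space of contact structures isotopic to $\xi$. The main theorem of \cite{CP} is the inequality $\rk\pi_2(\SC(M,\xi))\geq1$ for $3$--Sasakian manifolds. The three Reeb fields of such a manifold generate an action of $SU(2)$, see \cite{BG}, so it is a special case of the following

\begin{corollary}\label{cor:pi2}
Suppose that $(M,\xi)$ has a periodic Reeb flow whose loop has finite order in $\pi_1(\Diff(M))$. Then $\rk\pi_2(\SC(M,\xi))\geq1$. If the flow is a one--parameter subgroup of a smooth action of $SU(2)$, the orbit of $\xi$ is a sphere of infinite order in $\pi_2(\SC(M,\xi))$.
\end{corollary}

\noindent The classes in \cite{CP} and \cite{AS} are detected by the algebraic topology of the underlying almost contact structure. This is not possible in general.

\begin{theorem}\label{thm:formal}
There is a closed contact $7$--manifold with an action of $SU(2)$ as in Corollary \ref{cor:pi2} such that the orbit of $\xi$ has finite order in the second homotopy group of the space of almost contact structures.
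\end{theorem}

\noindent Section \ref{sec:pre} fixes notation and states the results that we quote. In Section \ref{sec:trace} we attach a number $\tau$ to a symplectic fibration over $\S^2$. It vanishes for Hamiltonian fibrations with closed fibre, and it does not vanish for a circle action on a sublevel set of a moment map with non--empty boundary. Section \ref{sec:reeb} deduces Theorem \ref{thm:main} from these two facts, with applications to $K$--contact manifolds and fibered Dehn twists. Section \ref{sec:spheres} proves Corollary \ref{cor:pi2} and Theorem \ref{thm:formal}, and determines the dimensions in which every linear contact sphere has infinite order.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Contact structures are cooriented. Cohomology has rational coefficients and $b(\cdot)$ is the sum of the Betti numbers of a space or a pair. The circle is $\S^1=\R/\Z$ and $\Z_d$ is its subgroup of order $d$. A contact form with periodic Reeb flow is rescaled so that $\rho_1=\id$.\\

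\noindent The Hamiltonian vector field of a function $H$ is defined by $i_{X_H}\omega=-dH$. The symplectization of $M$ is $SM=M\times(0,\infty)$ with the form $d(r\alpha)$. A contactomorphism with $\phi^*\alpha=f\alpha$, $f>0$, lifts to the map $(p,r)\mapsto(\phi(p),r/f(p))$, which preserves $r\alpha$. The lift of the Reeb flow is still denoted by $\rho_t$. Its Hamiltonian is $r$.

\subsection{Spaces of contact structures}\label{ssec:spaces}
By Gray stability the orbit map $\Diff_0(M)\longrightarrow\SC(M,\xi)$ is a Serre fibration, and we have an exact sequence
\begin{equation}\label{eq:seq}
\pi_2(\SC(M,\xi))\stackrel{\partial}{\longrightarrow}\pi_1(\Cont(M,\xi))\longrightarrow\pi_1(\Diff(M)).
\end{equation}
For an oriented Euclidean vector bundle $E$ of even rank, let $\SJ(E)$ be the space of orthogonal complex structures on $E$ inducing its orientation. The space of almost contact structures on $M$ is homotopy equivalent to $\SJ(TM\oplus\R)$. A contact form $\alpha$ gives the symplectic form $dr\wedge\alpha+d\alpha$ on $TM\oplus\R$, and polar decomposition turns it into an element of $\SJ(TM\oplus\R)$. The forms defining a given contact structure are a convex set, so this is a map
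$$\SC(M,\xi)\longrightarrow\SJ(TM\oplus\R),$$
well defined up to homotopy.

\subsection{Hamiltonian domains}
\begin{definition}
A Hamiltonian domain is a compact symplectic manifold $V$ with a circle action and a moment map $\mu:V\longrightarrow(-\infty,a]$, such that $\partial V=\mu^{-1}(a)$ and the action has no fixed points on $\partial V$.
\end{definition}
\noindent The boundary may be empty, and $V$ may have components of different dimensions. Let $F$ be a component of the fixed set. Denote by $n_+(F)$ and $n_-(F)$ the numbers of positive and negative weights of the action on its normal bundle, by $m(F)$ the sum of the weights, and by $p_F(s)$ its Poincar\'e polynomial. The function $\mu$ is Morse--Bott, with index $2n_-(F)$ and coindex $2n_+(F)$ along $F$. Write $H^*(B\S^1)=\Q[u]$.

\begin{lemma}[\cite{AB}, \cite{Ki}]\label{lem:morse}
Let $V$ be a Hamiltonian domain. Then $H^*_{\S^1}(V)$ and $H^*_{\S^1}(V,\partial V)$ are free $\Q[u]$--modules, with respective Poincar\'e series
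$$\sum_F\frac{s^{2n_-(F)}p_F(s)}{1-s^2},\qquad\sum_F\frac{s^{2n_+(F)}p_F(s)}{1-s^2}.$$
Their quotients by $u$ are $H^*(V)$ and $H^*(V,\partial V)$. In particular $b(V)=b(V,\partial V)=\sum_Fb(F)$. The restriction $H^*_{\S^1}(V)\longrightarrow\bigoplus_FH^*(F)[u]$ becomes an isomorphism after inverting $u$.
\end{lemma}
\noindent The first assertion is the equivariant perfection of $\mu$ on $V$ and of $-\mu$ on $(V,\partial V)$: the long exact sequence of each critical level splits, because the equivariant Euler class of the negative bundle is not a zero divisor. The second follows from the Gysin sequence, and the last is the localization theorem.

\subsection{Hamiltonian fibrations}\label{ssec:gw}
A loop of symplectomorphisms of a compact symplectic manifold $X$ defines by clutching a fibration $P\longrightarrow\S^2$. Let $i:X\longrightarrow P$ be the inclusion of a fibre, $h\in H^2(P)$ the pull--back of the positive generator of $H^2(\S^2;\Z)$, and $c\in H^2(P)$ the first Chern class of the vertical tangent bundle.\\

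\noindent Suppose that $X$ is closed and connected and that the loop is Hamiltonian. The coupling form plus a large multiple of an area form of the base is a symplectic form $\Omega$ on $P$. There is a compatible almost complex structure making the projection holomorphic, and $c_1(TP)=c+2h$. For $A\in H_2(P;\Z)$, the genus zero Gromov--Witten invariants of $(P,\Omega)$ define operations on $H^*(P)$ by
$$\int_P(x*_Ay)\cup z=\langle x,y,z\rangle_A,\qquad\int_PG_A(y)\cup z=\langle y,z\rangle_A\quad(A\neq0).$$
Let $\Lambda$ be the field of series $\sum a_jT^{\lambda_j}$ with $a_j\in\Q$ and real exponents $\lambda_j\to\infty$. We use the following facts.
\begin{itemize}
\item[(G1)] The operation $*_0$ is the cup product. If $A\neq0$ is not the class of a holomorphic stable map, then $*_A$ and $G_A$ vanish. In particular they vanish unless $\Omega(A)>0$ and $h(A)\geq0$, and only finitely many of them are non--zero below any bound on $\Omega(A)$.
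\item[(G2)] The product $x*y=\sum_A(x*_Ay)e^A$ is associative and graded commutative.
\item[(G3)] If $x\in H^2(P)$ and $A\neq0$, then $x*_Ay=x(A)\,G_A(y)$. The map $G_A$ has degree $2-2c_1(TP)(A)$.
\item[(G4)] The restriction $i^*:H^*(P)\longrightarrow H^*(X)$ is onto, and the Seidel map
$$\Psi=\sum_{h(A)=1}T^{\Omega(A)}\;i^*\circ G_A\circ i_!$$
is an automorphism of $H^*(X)\otimes\Lambda$. Here $i_!:H^*(X)\longrightarrow H^{*+2}(P)$ is the push--forward.
\end{itemize}
Properties (G1)--(G3) are the usual axioms, see \cite{FO}. Property (G4) is due to Seidel \cite{Se} and Lalonde--McDuff--Polterovich \cite{LMP} under positivity assumptions, and to McDuff \cite{Mc1} for all closed symplectic manifolds. The map $\Psi$ is quantum multiplication by the Seidel element as written in \cite[Section 2.2]{Mc2}, with the grading variable set to $1$ and up to a power of $T$. In this generality these results rely on virtual fundamental classes. They are our only input from the theory of holomorphic curves.

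\section{The trace of a fibration}\label{sec:trace}

\noindent The cohomology of a fibration $P\longrightarrow\S^2$ is a module over $\SR=H^*(\S^2)=\Q[h]/(h^2)$. If it is free, multiplication by $c$ has a trace in $\SR$. This trace has no constant term, because $c$ raises degrees.

\begin{definition}
Let $P\longrightarrow\S^2$ be a symplectic fibration with compact fibre such that $H^*(P)$ is a free $\SR$--module. The number $\tau(P)\in\Q$ is defined by
$$\tr_\SR\big(c\,\cup:H^*(P)\longrightarrow H^*(P)\big)=\tau(P)\,h.$$
\end{definition}

\subsection{Closed fibres}
\begin{theorem}\label{thm:trace}
Let $P\longrightarrow\S^2$ be a Hamiltonian fibration with closed connected fibre $X$. Then $H^*(P)$ is a free $\SR$--module of rank $b(X)$, and $\tau(P)=0$.
\end{theorem}
\begin{proof}
By (G4) we can choose a graded linear right inverse $j$ of $i^*$. The Leray--Hirsch theorem gives
\begin{equation}\label{eq:split}
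H^*(P)=j(H^*(X))\oplus h\cup j(H^*(X)),
\end{equation}
which proves the first claim. Identify both summands with $H^*(X)$. The projection onto the first one is then $i^*$. The inclusion of the second one is $i_!$, since $i_!y=i_!i^*j(y)=h\cup j(y)$.\\

\noindent For $d=0,1$ define endomorphisms of $H^*(P)\otimes\Lambda$ by
$$H_d(y)=\sum_{h(A)=d}T^{\Omega(A)}\,h*_Ay,\qquad C_d(y)=\sum_{h(A)=d}T^{\Omega(A)}\,c*_Ay.$$
We have $h*(c*y)=c*(h*y)$ by (G2), and no class with $h(A)<0$ contributes by (G1). The terms of degree $0$ and $1$ over the base therefore read
\begin{equation}\label{eq:comm}
[H_0,C_0]=0,\qquad[H_0,C_1]+[H_1,C_0]=0.
\end{equation}
By (G3), $H_0$ is the cup product with $h$. Using the first identity in (\ref{eq:comm}) for $C_0$, and (G3) for $H_1$ and $C_1$, the four operators have the following block form with respect to (\ref{eq:split}):
$$H_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad C_0=\begin{pmatrix}K&0\\N&K\end{pmatrix},\quad H_1=\begin{pmatrix}U&\Psi\\ *&*\end{pmatrix},\quad C_1=\begin{pmatrix}*&\Psi'\\ *&*\end{pmatrix}.$$
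Here $K,N,U$ are endomorphisms of $H^*(X)\otimes\Lambda$, the block $\Psi$ is the Seidel map, and
$$\Psi'=\sum_{h(A)=1}c(A)\,T^{\Omega(A)}\;i^*\circ G_A\circ i_!.$$
The coefficient of $T^0$ in $C_0$ is the cup product with $c$, by (G1). Hence $\tau(P)$ is the coefficient of $T^0$ in $\tr N$, and it suffices to show that $\tr N=0$.\\

\noindent The first row of the second identity in (\ref{eq:comm}) is
$$-\Psi'+UK+\Psi N-KU=0,\qquad\Psi K-K\Psi=0.$$
Since $\Psi$ is invertible, we obtain
\begin{equation}\label{eq:N}
N=\Psi^{-1}\Psi'+[K,\Psi^{-1}U].
\end{equation}
If $h(A)=1$ then $c_1(TP)(A)=c(A)+2$, so $i^*\circ G_A\circ i_!$ has degree $-2c(A)$. Let $D$ be the endomorphism that multiplies $H^l(X)$ by $l/2$. The degree count says that $\Psi'=\Psi D-D\Psi$. Thus
$$N=D-\Psi^{-1}D\Psi+[K,\Psi^{-1}U],$$
which has zero trace.
\end{proof}

\noindent Equation (\ref{eq:N}) is modelled on the commutation of shift operators with the quantum connection, which is familiar for torus actions, see \cite{BMO}. For earlier uses of the Seidel map to show that circle actions on closed symplectic manifolds are essential, see \cite{Se} and \cite{MT}.

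\subsection{Fibres with boundary}
Let $V$ be a Hamiltonian domain with action $\rho_t$. For an integer $k\geq1$, denote by $P_k(V)\longrightarrow\S^2$ the fibration defined by the loop $\rho_{kt}$, $t\in[0,1]$.

\begin{lemma}\label{lem:local}
The $\SR$--module $H^*(P_k(V))$ is free of rank $b(V)$, and $\tau(P_k(V))=\pm k\sum_Fb(F)\,m(F)$.
\end{lemma}
\begin{proof}
The fibration is the pull--back of the Borel fibration of $V$ by a map $\S^2\longrightarrow B\S^1$ under which $u$ becomes $\pm kh$. The class $c$ is the pull--back of the equivariant Chern class $c_1^{\S^1}(TV)$. By Lemma \ref{lem:morse}, a homogeneous $\Q[u]$--basis of $H^*_{\S^1}(V)$ restricts to a basis of $H^*(V)$. By Leray--Hirsch it pulls back to an $\SR$--basis of $H^*(P_k(V))$. It remains to compute the trace over $\Q[u]$ of multiplication by $c_1^{\S^1}(TV)$. This can be done after inverting $u$, hence on $\bigoplus_FH^*(F)[u,u^{-1}]$. For a suitable choice of the sign of $u$, the class restricts on each $F$ to $m(F)u+c_1(TV|_F)$. The second term is nilpotent, so the trace is $\sum_Fb(F)m(F)\,u$.
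\end{proof}

\begin{lemma}\label{lem:pos}
Let $\varphi$ be Euler's function. Every Hamiltonian domain satisfies
$$\sum_Fb(F)\,m(F)=\sum_{d\geq1}\varphi(d)\;b\big((\partial V)^{\Z_d}/\S^1\big).$$
In particular $\tau(P_k(V))\neq0$ whenever $\partial V\neq\emptyset$.
\end{lemma}
\begin{proof}
The action on $\partial V$ is locally free, so $H^*_{\S^1}(\partial V)=H^*(\partial V/\S^1)$ is a torsion $\Q[u]$--module. The connecting map from it to the free module $H^*_{\S^1}(V,\partial V)$ must vanish. By Lemma \ref{lem:morse}, the Poincar\'e polynomial of $\partial V/\S^1$ is
$$\sum_Fp_F(s)\,\frac{s^{2n_-(F)}-s^{2n_+(F)}}{1-s^2}.$$
Letting $s\to1$ gives
\begin{equation}\label{eq:betti}
b(\partial V/\S^1)=\sum_Fb(F)\big(n_+(F)-n_-(F)\big).
\end{equation}
The fixed set $V^{\Z_d}$ is again a Hamiltonian domain, with boundary $(\partial V)^{\Z_d}$. It has the same fixed components $F$ as $V$, and its weights along $F$ are those of $V$ that are divisible by $d$. Let $n^d_\pm(F)$ count the positive and the negative ones. The identity $|w|=\sum_{d\mid w}\varphi(d)$, applied to each weight $w$, yields
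$$m(F)=\sum_{d\geq1}\varphi(d)\big(n_+^d(F)-n_-^d(F)\big).$$
Multiply by $b(F)$, sum over $F$ and apply (\ref{eq:betti}) to each $V^{\Z_d}$. This proves the formula. All the terms on its right hand side are non--negative, and the term $d=1$ is positive if $\partial V\neq\emptyset$.
\end{proof}

\section{Periodic Reeb flows}\label{sec:reeb}

\noindent Throughout this section $\rho_t$ is a Reeb flow on $M$ with $\rho_1=\id$. We first embed an arbitrarily long piece of $SM$ in a closed manifold, keeping the circle action.

\subsection{Closing the symplectization}
For a free action, two symplectic cuts \cite{Le} suffice. In general they produce an orbifold, so we first reduce the stabilizers. The auxiliary circle action used for this purpose is adapted from the resolution procedure of Niederkr\"uger and Pasquotto \cite{NP}.

\begin{lemma}\label{lem:step}
Let $Z$ be a symplectic manifold with a circle action $\rho$ whose moment map $\mu:Z\longrightarrow(p,q)$ is proper, where $-\infty\leq p<q\leq\infty$. Let $\mu^{-1}(a)$ be a non--empty regular level and $\ell\geq1$ the largest order of a stabilizer in it. Then there are $\delta>0$ and a symplectic manifold $Z'$ with a circle action and a proper moment map $\mu':Z'\longrightarrow(p,a+\delta)$ such that:
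\begin{itemize}
\item[1)] $Z'$ coincides with $Z$ below the level $a$,
\item[2)] every point of $Z'$ above the level $a$ has a finite stabilizer of order less than $\ell$.
\end{itemize}
For $\ell=1$ the second condition means that $\mu'\leq a$.
\end{lemma}
\begin{proof}
Choose $\delta_0>0$ such that $[a-2\delta_0,a+2\delta_0]\subset(p,q)$ consists of regular values. The corresponding levels are equivariantly diffeomorphic. The fixed set $Y$ of $\Z_\ell$ in $\mu^{-1}(a-2\delta_0,a+2\delta_0)$ is a symplectic submanifold, and each of its points has stabilizer exactly $\Z_\ell$. Give its symplectic normal bundle $\nu$ an invariant compatible Hermitian structure. Then $\nu=\nu_1\oplus\dots\oplus\nu_{\ell-1}$, where $\rho_{1/\ell}$ acts on $\nu_j$ as $e^{2\pi ij/\ell}$. The ranks may vanish and may depend on the component of $Y$.\\

\noindent Choose invariant unitary connections on the $\nu_j$. By the equivariant symplectic neighbourhood theorem, a neighbourhood of $Y$ in $Z$ is identified with a neighbourhood of the zero section of $\nu$, endowed with the form $\omega|_Y+\frac12\sum_jd\big(\omega(v_j,\nabla v_j)\big)$. There we have a second Hamiltonian circle action $\sigma$, with moment map $f$:
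$$\sigma_\theta\Big(\sum_jv_j\Big)=\sum_je^{2\pi ij\theta}v_j,\qquad f(v)=\pi\sum_jj\,|v_j|^2.$$
It commutes with $\rho$, both actions preserve $\mu$ and $f$, and $\sigma_{1/\ell}=\rho_{1/\ell}$. Hence
$$\kappa_s=\rho_{s/\ell}\circ\sigma_{-s/\ell},\quad s\in\R/\Z,$$
is a circle action with moment map $(\mu-f)/\ell$. It is free, because it covers the free action of $\S^1/\Z_\ell$ on $Y$.\\

\noindent Consider the compact invariant set
$$\SN=\{v\in\nu_y:\ |\mu(y)-a|\leq\delta_0,\ f(v)\leq\varepsilon\},$$
with $\varepsilon>0$ so small that $\SN$ lies in the above neighbourhood and $|\mu(v)-\mu(y)|<\delta_0/2$ on it. Fix $0<\delta<\min(\varepsilon,\delta_0/2)$ and let $Z_\delta=\mu^{-1}(p,a+\delta)$. The set
$$L=\{v\in\SN:\ a+f(v)\leq\mu(v)<a+\delta\}$$
is closed in $Z_\delta$ and lies in the interior of $\SN$. Define $Z'$ by removing from $Z_\delta$ the points of $L$ with $\mu-f>a$, and collapsing the $\kappa$--orbits in the hypersurface $\Sigma=L\cap\{\mu-f=a\}$. Near $\Sigma$ this is the symplectic cut for the free action $\kappa$, so $Z'$ is a smooth symplectic manifold. The action $\rho$ and its moment map descend to $Z'$. The new moment map is proper, since $Z'$ is a quotient of a closed subset of $Z_\delta$. Property 1) holds because $\mu\geq a$ on $L$.\\

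\noindent A point of $Z_\delta\setminus L$ above the level $a$ is not in $Y$, so its stabilizer has order less than $\ell$. The other points of $Z'$ above that level are classes $[v]$ with $v\in\Sigma$ and $f(v)>0$. Since $\rho_\theta=\kappa_{\ell\theta}\circ\sigma_\theta$, such a class is fixed by $\rho_\theta$ only if $\sigma_\theta v=\kappa_sv$ for some $s$. Projecting to $Y$ gives $s=0$, hence $\sigma_\theta v=v$. As $v_j\neq0$ for some $1\leq j\leq\ell-1$, the stabilizer is contained in $\Z_j$. This proves 2).
\end{proof}

\begin{proposition}\label{prop:close}
Let $0<r_0<r_1$. There is a closed connected symplectic manifold $X$ with a circle action and a moment map $\mu$, such that $\mu^{-1}[r_0,r_1]$ is equivariantly symplectomorphic to $M\times[r_0,r_1]\subset SM$, with $\mu=r$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:step} to $r:SM\longrightarrow(0,\infty)$ at a level above $r_1$. Apply it again to the result at a slightly higher level, and so on. The largest order of a stabilizer decreases each time, so after finitely many steps the higher levels are empty. We get a proper moment map to $(0,\infty)$ which is bounded above. Now reverse the action and the sign of the moment map, and repeat the procedure starting from the level $r=r_0/2$. The outcome is a closed manifold, and $X$ is its component containing $M\times[r_0,r_1]$.
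\end{proof}

\subsection{Loops on the symplectization}
\begin{proposition}\label{prop:key}
Let $k\geq1$ be an integer. There is no smooth path $\{\psi_t\}_{t\in[0,1]}$ of symplectomorphisms of $SM$ with $\psi_0=\psi_1=\id$ such that, uniformly in $t$, we have $\psi_t=\rho_{kt}$ for small $r$ and $\psi_t=\id$ for large $r$.
\end{proposition}
\begin{proof}
Suppose that there is one. Choose $r_0<r_1$ such that $\psi_t=\rho_{kt}$ near $\{r\leq r_0\}$ and $\psi_t=\id$ near $\{r\geq r_1\}$. Then $\psi_t$ preserves the neck $M\times[r_0,r_1]$. Take $X$ from Proposition \ref{prop:close} and set
$$W_-=\{\mu\leq r_0\},\qquad W=\{\mu\leq r_1\},\qquad W_+=\{\mu\geq r_1\}.$$
Extend $\psi_t$ from the neck to $X$, as $\rho_{kt}$ on $W_-$ and as the identity on $W_+$.\\

\noindent This loop is Hamiltonian. Indeed, the closed $1$--form dual to its generating vector field vanishes near $M\times\{r_1\}$, so it is exact on the neck. Since $M$ is connected, the Hamiltonian on the neck can be chosen equal to $kr$ near $r_0$, and it is constant near $r_1$. It extends as $k\mu$ on $W_-$ and as a constant on $W_+$.\\

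\noindent Let $P\longrightarrow\S^2$ be the associated fibration. The loop preserves $W_-$, $W$ and $W_+$. The corresponding subfibrations are $P_k(W_-)$, a fibration $P_W$, and the product $W_+\times\S^2$. The inclusion $P_k(W_-)\subset P_W$ is a homotopy equivalence on each fibre, hence an isomorphism in cohomology. Together with excision, this turns the exact sequence $H^*(P,P_W)\to H^*(P)\to H^*(P_W)$ into
\begin{equation}\label{eq:ses}
H^*(W_+,\partial W_+)\otimes\SR\longrightarrow H^*(P)\longrightarrow H^*(P_k(W_-)).
\end{equation}
Both maps are $\SR$--linear and commute with multiplication by $c$. The three modules are free, of ranks $b(W_+,\partial W_+)$, $b(X)$ and $b(W_-)$.\\

\noindent Apply Lemma \ref{lem:morse} to $X$, to $W_-$, and to $W_+$ with the reversed action. The circle action has no fixed points in the neck, so
$$b(X)=b(W_+,\partial W_+)+b(W_-).$$
Counting dimensions over $\Q$, the first map in (\ref{eq:ses}) is injective and the second one is surjective. The trace of $c$ on the middle module is therefore the sum of its traces on the other two. On the first module $c$ acts as $c_1(TW_+)\otimes1$, which has zero trace. We conclude that
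$$\tau(P)=\tau(P_k(W_-)).$$
The left hand side vanishes by Theorem \ref{thm:trace}. The right hand side does not, by Lemma \ref{lem:pos}, since $\partial W_-=M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the $k$--th power of the Reeb loop is contractible, $k\geq1$. After smoothing the homotopy, we have a smooth family $\phi_t^s\in\Cont(M,\xi)$, $s,t\in[0,1]$, with
$$\phi_t^0=\phi_0^s=\phi_1^s=\id,\qquad\phi_t^1=\rho_{kt}.$$
Let $\Phi_t^s$ be its lift to $SM$. For fixed $t$, let $Y_t^s$ be the vector field generating the isotopy $s\mapsto\Phi_t^s$. It preserves $r\alpha$, so it is the Hamiltonian vector field of $F_t^s=r\alpha(Y_t^s)$. Note that $F_0^s=F_1^s=0$.\\

\noindent Choose a compactly supported function $\chi$ on $SM$ which equals $1$ near the compact set $\bigcup_{s,t}\Phi_t^s(M\times[1/2,2])$. Let $\eta_t$ be the time--one map, in the variable $s$, of the Hamiltonian $\chi F_t^s$. Then $\eta_0=\eta_1=\id$, all the $\eta_t$ are supported in the support of $\chi$, and $\eta_t=\rho_{kt}$ on $M\times[1/2,2]$. In particular $\eta_t$ preserves $\{r\geq1\}$. The path defined as $\rho_{kt}$ on $\{r\leq1\}$ and as $\eta_t$ on $\{r\geq1\}$ contradicts Proposition \ref{prop:key}.
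\end{proof}

\subsection{Two consequences}
The Reeb flow of a $K$--contact manifold, and in particular of a Sasakian manifold, preserves a Riemannian metric. It need not be periodic.

\begin{corollary}
Every closed $K$--contact manifold satisfies $\rk\pi_1(\Cont(M,\xi))\geq1$.
\end{corollary}
\begin{proof}
We use the standard approximation by a periodic flow, see \cite{BG}. The closure of the Reeb flow in the isometry group is a torus preserving $\alpha$. Choose a vector field $Y$ in its Lie algebra that generates a circle and is so close to the Reeb field that $\alpha(Y)>0$. Then $Y$ is the Reeb field of $\alpha/\alpha(Y)$, and Theorem \ref{thm:main} applies.
\end{proof}

\noindent Let $\beta:(0,\infty)\longrightarrow[0,1]$ be a smooth function equal to $1$ for small $r$ and to $0$ for large $r$. The time--one map of the Hamiltonian flow $\vartheta_t(p,r)=(\rho_{\beta(r)t}(p),r)$ has compact support in $SM$. It is the \emph{fibered Dehn twist}, studied on Liouville domains by Biran and Giroux and in \cite{CDK}.

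\begin{corollary}
The fibered Dehn twist of any periodic Reeb flow has infinite order in the compactly supported symplectic mapping class group $\pi_0(\Symp_c(SM))$.
\end{corollary}
\begin{proof}
If $\gamma_t$ were a compactly supported symplectic isotopy from $\id$ to $\vartheta_1^k$, with $k\geq1$, then $\gamma_t^{-1}\circ\vartheta_{kt}$ would contradict Proposition \ref{prop:key}.
\end{proof}

\section{Spheres of contact structures}\label{sec:spheres}

\subsection{Orbits of $SU(2)$}
\begin{proof}[Proof of Corollary \ref{cor:pi2}]
By the exactness of (\ref{eq:seq}), a non--zero multiple of the Reeb loop is $\partial S$ for some $S\in\pi_2(\SC(M,\xi))$. Theorem \ref{thm:main} implies that $S$ has infinite order.\\

\noindent Suppose now that the flow is the action of a circle $U(1)\subset SU(2)$. The action maps the Hopf fibration $SU(2)\longrightarrow SU(2)/U(1)=\S^2$ to the fibration $\Diff_0(M)\longrightarrow\SC(M,\xi)$. The connecting map $\pi_2(\S^2)\longrightarrow\pi_1(U(1))$ is an isomorphism. By naturality, $\partial$ sends the orbit of $\xi$ to the Reeb loop $U(1)\longrightarrow\Cont(M,\xi)$, up to sign. Hence the orbit has infinite order.
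\end{proof}

\subsection{A sphere which is formally torsion}
The example is a circle bundle over the twistor space of a hyperbolic $4$--manifold. The symplectic geometry of these twistor spaces is due to Reznikov \cite{Re} and Fine--Panov \cite{FP}.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Endow the right quaternionic vector space $\HH^2$ with the indefinite inner product $g(x,y)=\operatorname{Re}(\bar x_1y_1-\bar x_2y_2)$, and let $Q=\{g(x,x)=1\}$. The group $Sp(1,1)$ acts on $Q$ from the left and commutes with right multiplication by $Sp(1)=SU(2)$. The quotient $Q/Sp(1)$ is hyperbolic $4$--space. Choose a torsion--free cocompact lattice $\Gamma\subset Sp(1,1)$, see \cite{Bo}. Then $M=\Gamma\backslash Q$ is a principal $Sp(1)$--bundle over a closed oriented hyperbolic $4$--manifold $B$.\\

\noindent For a unit imaginary quaternion $e\in\S^2$, define a $1$--form by $(\alpha_e)_x(v)=g(xe,v)$. The form $d\alpha_e(v,w)=2g(ve,w)$ is symplectic on $\HH^2$, and the Liouville field of $\alpha_e$ is radial, hence transverse to $Q$. Thus $\alpha_e$ is a contact form on $Q$, and it descends to $M$. Its Reeb field is $x\mapsto xe$, which generates a circle in $Sp(1)$. Right multiplication by $q\in Sp(1)$ pulls $\alpha_e$ back to $\alpha_{qeq^{-1}}$. Therefore $e\mapsto\ker\alpha_e$ is an orbit as in Corollary \ref{cor:pi2}.\\

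\noindent At $x\in Q$ we have $T_xQ\oplus\R x=x\HH\oplus(x\HH)^\perp$. The form $g$ is positive definite on the first summand and negative definite on the second. These summands define quaternionic line bundles $E_+$ and $E_-$ over $B$, and $M$ is the unit sphere bundle of $E_+$. Consequently
$$TM\oplus\R=\HH\oplus E,$$
where $E$ is the pull--back of $E_-$. With the metric $g\oplus(-g)$, the complex structure assigned to $\alpha_e$ in Subsection \ref{ssec:spaces} is
\begin{equation}\label{eq:J}
J_e(v,w)=(ve,-we).
\end{equation}

\noindent The bundle $E_+\oplus E_-$ is flat, so $c_2(E_-)=-c_2(E_+)$ in $H^4(B;\Z)\cong\Z$. Quaternionic line bundles over $B$ are classified by $c_2$. Hence there is a map $B\longrightarrow\S^4$ under which $E_+$ is the pull--back of the Hopf bundle and $E_-$ is the pull--back of the bundle with opposite $c_2$. It lifts to a map of unit sphere bundles $M\longrightarrow\S^7$, and $E$ is the pull--back of a quaternionic line bundle $E^0$ over $\S^7$. Formula (\ref{eq:J}) also defines a sphere in $\SJ(\HH\oplus E^0)$, which pulls back to ours. It suffices to show that this sphere has finite order.\\

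\noindent Evaluation at a point of $\S^7$ is a fibration $\SJ(\HH\oplus E^0)\longrightarrow SO(8)/U(4)$, whose fibre is homotopy equivalent to the $7$--fold loop space of $SO(8)/U(4)$. It gives an exact sequence
$$\pi_9(SO(8)/U(4))\longrightarrow\pi_2(\SJ(\HH\oplus E^0))\longrightarrow\pi_2(SO(8)/U(4)).$$
The first group is finite, because $\pi_9(SO(8))$ and $\pi_8(U(4))$ are finite. On a fibre $\HH\oplus\HH$, every $J_e$ anticommutes with the complex structure $I(v,w)=(-w,v)$. So $\cos\theta\,J_e+\sin\theta\,I$, $\theta\in[0,\pi/2]$, contracts the evaluated sphere. Our class thus comes from the finite group.
\end{proof}

\subsection{Linear contact spheres}
Following \cite{CP}, a \emph{linear contact sphere} is a family $\ker\alpha_e$, $e\in\S^2\subset\R^3$, where the contact forms $\alpha_e$ depend linearly on $e$. Such families only exist in dimensions $4m-1$. The spheres of a $3$--Sasakian manifold and of Theorem \ref{thm:formal} are linear, and one may ask whether linearity could replace the symmetry in Corollary \ref{cor:pi2}. The answer depends on the parity of $m$.

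\begin{proposition}
Let $k\geq0$.
\begin{itemize}
\item[1)] On a closed manifold of dimension $8k+3$, every linear contact sphere has infinite order in $\pi_2(\SC(M,\xi))$.
\item[2)] The sphere $\S^{8k+7}$ carries a null--homotopic linear contact sphere.
\end{itemize}
\end{proposition}
\begin{proof}
1) Let $\dim M=4m-1$ and $\SJ=SO(4m)/U(2m)$. This space is simply connected, and
$$\pi_2(\SJ)=\ker\big(\pi_1(U(2m))\longrightarrow\pi_1(SO(4m))\big)=2\Z.$$
Evaluating the map of Subsection \ref{ssec:spaces} at a point of $M$, a linear contact sphere gives a map $J:\S^2\longrightarrow\SJ$ which is odd, that is, $J_{-e}=-J_e$.\\

\noindent As $\SJ$ is simply connected, any two odd maps can be deformed through odd maps until they agree on the equator. Let $d\in\pi_2(\SJ)$ be their difference on the upper hemisphere. The involution $J\mapsto-J$ acts on $\pi_2(\SJ)$ by a sign, so their difference on the lower hemisphere is $\pm d$. All odd maps therefore have the same class in $2\Z/4\Z$. The sphere of complex structures of $\HH^m$ is odd, and its class is $\pm2m$ by \cite[Section 2.3]{CP}. If $m$ is odd, the class of $J$ is thus a non--zero element of $2\Z$, and the contact sphere has infinite order.\\

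\noindent 2) Identify $\R^{8k+8}$ with $\mathbb{O}^{k+1}$, where $\mathbb{O}$ denotes the octonions. Left multiplication by a unit imaginary octonion $e\in\S^6$ is an orthogonal complex structure. So $(\alpha_e)_x(v)=\langle ex,v\rangle$ is a contact form on $\S^{8k+7}$ for every $e\in\S^6$, compare \cite{Ze}. An equatorial $\S^2\subset\S^6$ gives a linear contact sphere, which contracts within this family.
\end{proof}

\end{document}
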